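# Inverse scattering transform for the focusing two-component Hirota equation with completely asymmetric nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the inverse scattering transform for the focusing two-component Hirota equation when the limits at the two infinities differ in amplitude, phase and polarization. Zeros of the analytic scattering coefficients may have any order and may lie on the continuous spectrum, including the branch points. Under a finiteness condition, the Riemann–Hilbert problem has exactly one solution, and this solution recovers the potential. For exponentially convergent data the condition is automatic unless the two polarizations are orthogonal and an overlap integral vanishes. The exception cannot be removed: for every orthogonal pair of limits, we construct an infinite-dimensional family of potentials with the same scattering matrix and norming constants. Finally, we classify the reflectionless potentials and express them by an everywhere regular determinant formula. The usual list of three eigenvalue types turns out to be incomplete even for simple zeros.

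**Keywords:** two-component Hirota equation; inverse scattering transform; asymmetric boundary conditions; reflectionless potentials.

## 1. Introduction

The nonlinear Schrödinger (NLS) equation governs the envelope of a weakly nonlinear wave train. Two refinements matter for short pulses in birefringent fibers. A second polarization leads to the Manakov system, and third-order dispersion with self-steepening leads to the Hirota equation. Both are contained in

$$
iu_t+\alpha_1\left(u_{xx}+2\|u\|^2u\right)+i\alpha_2\left(u_{xxx}+3\|u\|^2u_x+3uu^\dagger u_x\right)=0, \tag{1.1}
$$

where $u=(u_1,u_2)^T$ and $\alpha_1,\alpha_2\in\mathbb R$. We impose the nonzero boundary conditions (NZBCs)

$$
\lim_{x\to\pm\infty}u(x,t)=u_\pm e^{2i\alpha_1a_\pm^2t},\qquad u_\pm=a_\pm e_\pm,\qquad \|e_\pm\|=1, \tag{1.2}
$$

with no relation between $u_+$ and $u_-$. Reflection in $x$ only changes the sign of $\alpha_2$, so we take $a_+\ge a_-\ge0$ and $a_+>0$. If $a_-=0$, we put $e_-=e_+$.

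For the scalar focusing NLS equation, the inverse scattering transform (IST) is known with symmetric [1] and asymmetric [2] NZBCs. In the vector case there are too few analytic Jost eigenfunctions. Prinari, Ablowitz and Biondini [3] overcame this with Kaup's adjoint method [4]. Kraus, Biondini and Kovačič [5] then treated the focusing Manakov system and introduced three types of eigenvalues. Zhang, Han and Zhang [6] carried that theory over to (1.1) and obtained an $N$-soliton formula. They assume equal amplitudes, parallel polarizations and simple zeros, and they leave the asymmetric problem open.

Parallel limits of equal amplitude are still assumed in the recent works [7,8] on long-time asymptotics and on a related multi-component system. Non-parallel limits have been studied for the defocusing equations [9,10]. We know of no corresponding theory for the focusing equation, even when $\alpha_2=0$.

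This paper proves three results, all of which include the Manakov system.

1. The IST extends to the boundary conditions (1.2), with zeros of any order, embedded eigenvalues and spectral singularities (Theorem 1).
2. The scattering data determine every exponentially convergent potential if $e_+^\dagger e_-\neq0$, and fail to do so if $e_+^\dagger e_-=0$ (Theorem 2).
3. Reflectionless potentials of finite type correspond bijectively to explicit discrete data (Theorem 3). The $N$-soliton solutions of [6] are a special case, and Proposition 9(iii) of [6] needs correction.

As in [5,6], Theorem 1 represents a given solution of the Cauchy problem. We prove existence of solutions only in the reflectionless case. Higher-order zeros and spectral singularities have been handled for decaying potentials [11,12] and on a symmetric scalar background [13]. Nonuniqueness in a different inverse scattering problem appears in [14]. Our dressing lemma is a version of a standard construction [15,16].

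Section 2 treats the direct problem. Section 3 describes the discrete spectrum and the asymptotic behavior. Section 4 solves the inverse problem, Section 5 classifies the pure soliton solutions, and Section 6 concludes.

## 2. Direct scattering

A *potential* is a smooth function $u(x)$ with $(1+x^2)(u-u_\pm)\in L^1(\mathbb R_\pm)$ and $u_x\in L^1(\mathbb R)$. It is *exponentially convergent* if $u-u_\pm=O(e^{-\varepsilon|x|})$ as $x\to\pm\infty$, for some $\varepsilon>0$.

A *solution* is a smooth solution of (1.1), on a time interval containing $0$, that is a potential with limits (1.2) at each time. We also require the limits (1.2), and $u_x,u_{xx}\to0$, to hold locally uniformly in $t$. All statements about the $x$-equation apply to a single potential on setting $t=0$.

Equation (1.1) is the compatibility condition of

$$
\varphi_x=X\varphi,\qquad \varphi_t=T\varphi, \tag{2.1}
$$

where $\sigma=\operatorname{diag}(1,-1,-1)$, $U=\begin{pmatrix}0&-u^\dagger\\u&0\end{pmatrix}$, $X=-ik\sigma+U$, and

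$$
T=\alpha_1\left[-2kX+i\sigma(U^2-U_x)\right]+\alpha_2\left[4k^2X+2ik\sigma(U_x-U^2)+[U_x,U]-U_{xx}+2U^3\right].
$$

Put $\Omega=4\alpha_2k^3-2\alpha_1k^2$ and $\theta=kx+\Omega t$, so that $\operatorname{tr}X=i\theta_x$ and $\operatorname{tr}T=i\theta_t$. We write $F^\sharp(k)=F(k^*)^\dagger$, so $X^\sharp=-X$ and $T^\sharp=-T$. The matrix units are $E_{jl}$. The limits of $U,X,T$ as $x\to\pm\infty$ are $U_\pm,X_\pm,T_\pm$.

### 2.1. Uniformization

Let $\lambda_\pm=(k^2+a_\pm^2)^{1/2}\sim k$, with cut $[-ia_\pm,ia_\pm]$. Put $z_\pm=k+\lambda_\pm$, $\nu_\pm=a_\pm/z_\pm$ and $\mu_\pm=1+\nu_\pm^2$, with $\nu_-=0$ if $a_-=0$. For $v\in\mathbb C^2$ let $v^\perp=(v_2^*,-v_1^*)^T$. The limiting Lax pairs are solved by

$$
\Phi_\pm=e^{-i\alpha_1a_\pm^2t\sigma}G_\pm\operatorname{diag}\left(e^{ih_\pm},e^{i(\theta-\alpha_1a_\pm^2t)},e^{-ih_\pm}\right),\qquad
G_\pm=\begin{pmatrix}1&0&i\nu_\pm\\ i\nu_\pm e_\pm&e_\pm^\perp&e_\pm\end{pmatrix},
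$$

where $h_\pm=-\lambda_\pm[x+(4\alpha_2k^2-2\alpha_1k-2\alpha_2a_\pm^2)t]=-\theta+\alpha_1a_\pm^2t+O(1/k)$. Thus

$$
\Phi_\pm^\sharp\Phi_\pm=\Delta_\pm:=\operatorname{diag}(\mu_\pm,1,\mu_\pm),\qquad \det\Phi_\pm=\mu_\pm e^{i\theta},\qquad \lim_{k\to\infty}\Phi_\pm e^{i\theta\sigma}=G_\pm(\infty). \tag{2.2}
$$

The symbols $a,\lambda,z,\mu,\Delta,G,\Phi$ without a sign refer to $+\infty$. The columns of $G$ are $G_1,g,G_3$, and $\Pi=I-gg^\dagger$. Set

$$
\Gamma=(0,ia],\qquad D=\mathbb C^+\setminus\Gamma .
$$

The variable $z$ maps $D$ onto $\Xi=\{|z|>a,\ \operatorname{Im}z>0\}$. The two banks of $\Gamma$ correspond to $z$ and $\hat z=-a^2/z$, and we distinguish them in $\overline D$. Since $a_-\le a$, the function $\lambda_-$ is also analytic in $D$. From $\lambda_\pm-k=a_\pm^2/z_\pm$ we get

$$
0\le\operatorname{Im}\lambda_\pm\le\operatorname{Im}k\quad\text{in }\overline D. \tag{2.3}
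$$

The first inequality is strict in $D$. The second is strict if $a_\pm>0$ and $\operatorname{Im}k>0$.

### 2.2. Jost eigenfunctions and analyticity

**Proposition 1.** *For real $k\ne0$, (2.1) has unique solutions $\varphi_\pm=\Phi_\pm+o(1)$ as $x\to\pm\infty$. Denote their columns by $\varphi_{\pm,j}$, and put $\eta_{\pm,j}=\varphi_{\pm,j}^\sharp$. The four functions $\varphi_{-,1},\varphi_{+,2},\eta_{+,1},\eta_{-,2}$ are analytic in $D$ and continuous in $\overline D$. There they keep their asymptotics, with relative error $o(1)$, and so never vanish. Moreover, $\varphi_{+,2}$ and $\eta_{-,2}$ are analytic across $\Gamma$, and $\varphi_{-,1}$ is analytic across $(ia_-,ia]$.*

**Proof.** Write a column of $\Phi_\pm$ as $e^{\omega x}v$ and the corresponding Jost column as $e^{\omega x}m$. Then

$$
m(x)=v+\int_{\pm\infty}^xe^{(x-y)(X_\pm-\omega)}(U-U_\pm)(y)\,m(y)\,dy. \tag{2.4}
$$

We have

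$$
e^{yX_+}=\left(\cos\lambda y+\frac{\sin\lambda y}{\lambda}X_+\right)\Pi+e^{iky}gg^\dagger, \tag{2.5}
$$

and similarly for $X_-$. By (2.3), the kernels for $\varphi_{-,1}$ and $\varphi_{+,2}$ are $O(1+|x-y|)$ uniformly in $\overline D$, and $O(1)$ for large $k$. The same holds for $\varphi_{+,1}$ and $\varphi_{-,2}$ in the conjugate region. For real $k$ all kernels are unitary. The Neumann series therefore converge locally uniformly. The equations for the second columns contain no square root, and that for $\varphi_{-,1}$ contains only $\lambda_-$.

For the $t$-equation, let $\Psi$ be the entire fundamental matrix of (2.1) with $\Psi(0,0,k)=I$. It is unitary for real $k$. Hence

$$
\partial_t(\Psi^{-1}\Phi_\pm)=\Psi^{-1}(T_\pm-T)\Phi_\pm\to0\qquad(x\to\pm\infty)
$$

locally uniformly in $t$. Thus $\Psi^{-1}\varphi_\pm=\lim_{x\to\pm\infty}\Psi^{-1}\Phi_\pm$ is constant. For the analytic columns this persists by continuation. $\square$

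On $\mathbb R\setminus\{0\}$ define $S=(s_{jl})$ by $\varphi_-=\varphi_+S$, and write $S^{-1}=(b_{jl})$. These matrices do not depend on $x$ or $t$.

### 2.3. Adjoint problem

The rows $\eta_{\pm,j}$ solve $\eta_x=-\eta X$, $\eta_t=-\eta T$. The product of a row solution and a column solution is constant. If $\xi,\eta$ are row solutions, then $e^{i\theta}\xi\times\eta$ is a column solution, because

$$
(\xi X)\times\eta+\xi\times(\eta X)=(\operatorname{tr}X-X)(\xi\times\eta),
$$

and likewise for $T$. In $\overline D$ define

$$
s=\eta_{+,1}\varphi_{-,1},\qquad b=\eta_{-,2}\varphi_{+,2},\qquad \rho=e^{i\theta}\eta_{+,1}\times\eta_{-,2}.
$$

On the real line $\varphi_\pm^\dagger\varphi_\pm=\Delta_\pm$, so $s=\mu s_{11}$ and $b=b_{22}$. Letting $x\to+\infty$ and $x\to-\infty$, respectively, gives

$$
\eta_{+,1}\varphi_{+,2}=0,\qquad \eta_{-,2}\varphi_{-,1}=0\qquad\text{in }\overline D. \tag{2.6}
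$$

**Proposition 2.** *If $sb\not\equiv0$, then*

$$
P=(P_1,P_2,P_3)=\left(\mu\varphi_{-,1}/s,\ \varphi_{+,2},\ \rho/b\right) \tag{2.7}
$$

*is a meromorphic solution of (2.1) in $D$ with $\det P=\mu e^{i\theta}$. The first two rows of $P^{-1}$ are $\eta_{+,1}/\mu$ and $\eta_{-,2}/b$. On the real line $P=\varphi_+L$, where*

$$
L=I+\beta_1E_{21}+\beta_2E_{31}+\beta_3E_{23},\qquad \beta_1=\frac{s_{21}}{s_{11}},\quad\beta_2=\frac{s_{31}}{s_{11}},\quad\beta_3=-\frac{b_{23}}{b_{22}}.
$$

**Proof.** By (2.6), $(\varphi_{-,1}\times\varphi_{+,2})\cdot(\eta_{+,1}\times\eta_{-,2})=sb$, which gives the determinant. The two rows follow from (2.6) and $\eta_{+,1}\rho=\eta_{-,2}\rho=0$.

For real $k$, Cramer's rule gives

$$
e^{i\theta}\eta_{+,1}\times\eta_{+,2}=\varphi_{+,3},\qquad e^{i\theta}\eta_{+,3}\times\eta_{+,1}=\mu\varphi_{+,2}. \tag{2.8}
$$

Since $\eta_{-,2}=b_{21}\eta_{+,1}/\mu+b\eta_{+,2}+b_{23}\eta_{+,3}/\mu$, we obtain $\rho=b\varphi_{+,3}-b_{23}\varphi_{+,2}$. $\square$

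### 2.4. Symmetries

The first symmetry, $k\mapsto k^*$, gives $P^\dagger P=L^\dagger\Delta L$ on the real line. The second is

$$
\Phi(\hat z)=\Phi(z)\Lambda,\qquad \Lambda=E_{22}+\frac{z}{ia}(E_{13}+E_{31}).
$$

On both banks of $\Gamma$, define

$$
\eta_{+,3}(z)=\frac{a}{iz}\eta_{+,1}(\hat z),\qquad \beta_2=\frac{\eta_{+,3}\varphi_{-,1}}{s},\qquad K=\frac{G_1\eta_{+,1}+G_3\eta_{+,3}}{\mu}.
$$

The row $\eta_{+,3}$ is asymptotic to the third row of $\Phi^\sharp$.

**Proposition 3.** *The matrix $K$ has the same value on both banks and is bounded near each point of $\Gamma$, including $ia$. Wherever $\mu sb\neq0$ on the banks,*

$$
G(I+\beta_2E_{31})P^{-1}=K+g\,\eta_{-,2}/b. \tag{2.9}
$$

**Proof.** With $F=G_1\eta_{+,1}$, the definition reads

$$
K=\frac{zF(z)-\hat zF(\hat z)}{z-\hat z}, \tag{2.10}
$$

which is symmetric in $z,\hat z$. It suffices to bound $K$ at $t=0$, $x\geq 0$. By (2.4),

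$$
K(x)=\Pi e^{-xX_+}+\int_x^\infty K(y)(U-U_+)(y)e^{(y-x)X_+}dy.
$$

By (2.5), the function $r(x)=\|K(x)\|/(1+x)$ satisfies

$$
r(x)\le c+c\int_x^\infty(1+y)^2\|U-U_+\|\,r(y)\,dy,
$$

with $c$ independent of $k\in\Gamma$. Gronwall's inequality gives the bound.

Both $\eta_{+,1}$ and $\eta_{+,3}$ annihilate $\varphi_{+,2}$, so their cross product is a multiple of it. Letting $x\to+\infty$ shows that the second identity in (2.8) holds on the banks. Consequently $\eta_{+,3}\rho=\mu b$ and $\eta_{+,3}P=\mu(\beta_2,0,1)$. The rows of $(I+\beta_2E_{31})P^{-1}$ are therefore $\eta_{+,1}/\mu$, $\eta_{-,2}/b$ and $\eta_{+,3}/\mu$. Multiplying by $G$ gives (2.9). $\square$

## 3. Discrete spectrum and asymptotic behavior

A potential is of *finite type* if there are a polynomial $f\not\equiv0$ and an integer $m$ such that

$$
|s(k)b(k)|\ge|f(k)|(1+|k|)^{-m},\qquad k\in D. \tag{3.1}
$$

This allows finitely many zeros of any finite order, anywhere in $\overline D$ or at infinity. We assume (3.1) in Section 3.1 and give sufficient conditions for it in Section 3.2.

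### 3.1. Discrete spectrum

A *principal part* at $k_0$ is a polynomial in $(k-k_0)^{-1}$ with no constant term. We write $\operatorname{ord}$ for the order of a pole, with $\operatorname{ord}=0$ for a holomorphic function.

**Lemma 1.** *Let $F=(F_1,F_2,F_3)$ be meromorphic near $k_0$, and let $(i,j,l)$ be a permutation of $(1,2,3)$. Suppose that $\det F$, the column $F_i$ and the $l$-th row $\xi$ of $F^{-1}$ are holomorphic and nonzero at $k_0$. Then there are unique principal parts $A,B,C$ such that $F_j-BF_i$ and $F_l-AF_j-CF_i$ are holomorphic.*

**Proof.** Since $\xi F_i=0$, we can complete $F_i$ to a holomorphic basis $F_i,v_j,v_l$ with $\xi v_j=0$ and $\xi v_l=1$. Scale $v_j$ so that $\det(F_i,v_j,v_l)=\det(F_i,F_j,F_l)$. Then

$$
F_j=v_j+B'F_i,\qquad F_l=v_l+A'v_j+C'F_i
$$

with meromorphic coefficients. The requirement says exactly that $A,B,C$ are the principal parts of $A'$, $B'$ and $C'-AB'$. $\square$

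Apply the lemma to $P$ at a zero $k_0\in D$ of $sb$, with $(i,j,l)=(2,3,1)$. We obtain a unique triple of principal parts such that

$$
PN\ \text{is holomorphic at }k_0,\qquad N=I-AE_{31}-BE_{23}-CE_{21}. \tag{3.2}
$$

The triple does not depend on $x,t$, because $P=\Psi P(0,0,k)$. Its coefficients are the *norming constants* at $k_0$.

**Proposition 4.** *The orders $p,q$ of the zeros of $s,b$ at $k_0$ are*

$$
p=\max\{\operatorname{ord}A,\operatorname{ord}(C+AB)\},\qquad q=\max\{\operatorname{ord}B,\operatorname{ord}C\}. \tag{3.3}
$$

*The triples with given $(p,q)$ form a variety with exactly $\min(p,q)+1$ irreducible components, each of complex dimension $p+q$.*

**Proof.** The matrix $PN$ is invertible at $k_0$. So $P_1$ has the same pole order as the first column $(1,C+AB,A)^T$ of $N^{-1}$. Likewise, the second row of $P^{-1}$ has the same pole order as the second row $(-C,1,-B)$ of $N$. Proposition 2 now gives (3.3).

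The polynomial involution $(A,B,C)\mapsto(B,A,-C-AB)$ exchanges $p$ and $q$, so assume $p\ge q$. The triples for which the two maxima are at most $p$ and $q$ form the union of the linear spaces

$$
\{\operatorname{ord}A\le p-j,\ \operatorname{ord}B\le j,\ \operatorname{ord}C\le q\},\qquad j=0,\dots,q.
$$

These spaces are distinct and have dimension $p+q$. Equality in (3.3) holds on a nonempty Zariski-open subset of each. $\square$

This count is familiar from the Mirković–Vilonen cycles of $SL_3$ [17], although we do not use that theory. For simple zeros, (3.3) gives the following complete list.

| $(p,q)$ | Nonzero entries, all simple poles | Type in [6] |
|---|---|---|
| $(1,0)$ | $A$ | I |
| $(0,1)$ | $B$ | II |
| $(1,1)$ | $C$ | III |
| $(1,1)$ | $A$ and $C$ | absent |
| $(1,1)$ | $B$ and $C$ | absent |

Zeros of $b$ on the cut also carry discrete data.

**Proposition 5.** *Let $k_0\in\Gamma$. On a punctured neighborhood of $k_0$ in $\Gamma$ there is a row $\gamma(k)$, independent of $x,t$, such that $\gamma g=0$ and $w=\eta_{-,2}/b-\gamma K$ is bounded. It is unique modulo bounded functions, and*

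$$
P(I-\beta_2E_{31})G^{-1}(I+g\gamma)=(K+gw)^{-1} \tag{3.4}
$$

*is bounded with bounded inverse.*

*If $K$ continues holomorphically to a neighborhood of $k_0$, then $\gamma$ can be chosen as a principal part in exactly one way. In that case (3.4) is holomorphic and invertible, and $\operatorname{ord}\gamma$ is the order of the zero of $b$.*

**Proof.** For any row $w$ with $w\varphi_{+,2}=1$, the second identity in (2.8) gives

$$
\det(K+gw)=e^{-i\theta},\qquad (K+gw)\varphi_{+,2}=g.
$$

Choose a row solution $w_0$, holomorphic near $k_0$, with $w_0\varphi_{+,2}=1$. Then $\gamma=(\eta_{-,2}/b-w_0)(K+gw_0)^{-1}$ has the required properties. If $\gamma'$ is another choice, then $(\gamma-\gamma')(K+gw_0)=(\gamma-\gamma')K$ is bounded, and hence so is $\gamma-\gamma'$.

Formula (3.4) follows from (2.9) and the factorization $K+g\eta_{-,2}/b=(I+g\gamma)(K+gw)$. If $K$ is holomorphic, replace $\gamma$ by its principal part, which keeps $w$ holomorphic. The last assertion follows from $\eta_{-,2}/b=(g^\dagger+\gamma)(K+gw)$. $\square$

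Where $b(k_0)\ne0$ we take $\gamma=0$. The **scattering data** consist of:

- the reflection coefficients $\beta_1,\beta_2,\beta_3$ on $\mathbb R$, and $\beta_2$ on both banks of $\Gamma$;
- the triples $(A,B,C)$ at the zeros of $sb$ in $D$;
- the rows $\gamma$, modulo bounded functions, at the zeros of $b$ on $\Gamma$.

All of them are independent of $t$.

### 3.2. Asymptotic behavior

**Proposition 6.** *For every potential or solution, the functions $\varphi_{-,1}e^{i\theta}$, $\varphi_{+,2}e^{-i\theta}$, $\eta_{+,1}e^{-i\theta}$ and $\eta_{-,2}e^{i\theta}$ are bounded in $\overline D$ for fixed $x,t$. Also $\varphi_+e^{i\theta\sigma}\to G(\infty)$ as $k\to+\infty$. As $k\to\infty$ in $\overline D$,*

$$
s\to1,\qquad b=e_+^\dagger e_--\frac{i\kappa}{2k}+o(k^{-1}),\qquad \kappa=\int_{\mathbb R}\left((e_-^\perp)^\dagger u\right)\left(u^\dagger e_+^\perp\right)dx. \tag{3.5}
$$

*Finally,*

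$$
u_j=\lim_{k\to i\infty}\left(-2ik\,\frac{(\varphi_{-,1})_{j+1}}{(\varphi_{-,1})_1}\right),\qquad j=1,2. \tag{3.6}
$$

**Proof.** We use the Riemann–Lebesgue lemma in the following form. If $r\in L^1$, then $\int_0^\infty e^{\omega y}r(x\pm y)\,dy\to0$ uniformly in $x$ as $|\omega|\to\infty$ with $\operatorname{Re}\omega\le0$.

For large $k$, the kernel in (2.4) is diagonal in the basis $G_\pm=G_\pm(\infty)+O(1/k)$. Up to $O(1/k)$, the matrix $U-U_\pm$ sends $v$ into the opposite eigenspace of $\sigma$. The exponents of the kernel on that eigenspace tend to infinity. So the first Neumann iterate is $o(1)$. The Volterra resolvent is uniformly bounded, and hence $m=v+o(\|v\|)$ uniformly on the relevant half-lines. With (2.2), this proves the assertions about the eigenfunctions and $s$.

To expand $b$, take $t=0$ and, for $x\ge0$, put

$$
m^0=\begin{pmatrix}\frac{i}{2k}u^\dagger e_+^\perp\\[2pt] e_+^\perp-\frac{i}{2k}\int_x^\infty uu^\dagger e_+^\perp\,dy\end{pmatrix}.
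$$

Substitution gives $m^0_x-(X-ik)m^0=k^{-1}(r(x),0,0)^T$, where $r\in L^1(\mathbb R_+)$ does not depend on $k$. The same Volterra argument yields $\varphi_{+,2}e^{-ikx}=m^0+o(1/k)$. In the lower half-plane, $\varphi_{-,2}$ has the analogous expansion, with $e_-^\perp$ in place of $e_+^\perp$ and $\int_{-\infty}^x$ in place of $-\int_x^\infty$. Multiplying the two at $x=0$ gives (3.5).

For (3.6), let $m=(m_1,m')^T$ be the modified eigenfunction for $\varphi_{-,1}$, scaled so that $m_1(-\infty)=1$. Its lower part is bounded at $-\infty$ and solves $m'_x=iz_-m'+um_1$. Hence

$$
m'(x)=\int_{-\infty}^xe^{iz_-(x-y)}u(y)m_1(y)\,dy.
$$

As $k\to i\infty$, we have $m_1\to1$ uniformly on $(-\infty,x]$, so $-iz_-m'(x)\to u(x)$. $\square$

**Proposition 7.** *Suppose that $e_+^\dagger e_-\ne0$ or $\kappa\ne0$. If $u$ is exponentially convergent, or if $sb$ has no zeros on $\partial D$, then $u$ is of finite type. For exponentially convergent $u$, the matrix $K$ is holomorphic near $\Gamma$.*

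**Proof.** By (3.5), $|sb|\ge c/|k|$ for large $k$. If there are no boundary zeros, (3.1) follows by compactness.

Suppose $u$ is exponentially convergent. Near any boundary point, the kernels in (2.4) are $O(e^{\varepsilon|x-y|/2})$, so the Neumann series converge in a full neighborhood of that point. Thus $sb$ is holomorphic in a local parameter, namely $k$ or $(k-ia_\pm)^{1/2}$. Since $sb\not\equiv0$, its zeros are isolated and of finite order, and compactness again gives (3.1). The assertion about $K$ follows from (2.10). $\square$

## 4. Inverse scattering problem

### 4.1. Riemann–Hilbert problem

Given $u_+$, the scattering data and $(x,t)$, we seek a $3\times3$ matrix $P(k)$ with the following properties.

**(a) Analyticity.** $P$ is meromorphic in $D$ and continuous up to $\partial D$ outside a finite set, and $\det P=\mu e^{i\theta}$. For some polynomial $f\not\equiv0$ and some $m$, we have $\|fPe^{i\theta\sigma}\|\le(1+|k|)^m$ in $D$.

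**(b) Jumps.** Outside a finite set, $P^\dagger P=L^\dagger\Delta L$ on $\mathbb R$, and on $\Gamma$

$$
P(\hat z)=P(z)\left(I-\beta_2(z)E_{31}\right)\Lambda\left(I+\beta_2(\hat z)E_{31}\right).
$$

**(c) Poles.** $PN$ is holomorphic at each point of $D$, with $N=I$ away from the eigenvalues. Near each point of $\Gamma$, the left side of (3.4) is bounded along $\Gamma$.

**(d) Normalization.** $PL^{-1}e^{i\theta\sigma}\to G(\infty)$ as $k\to+\infty$.

The customary unknown is $Pe^{i\theta\sigma}$. If $P$ is extended to the lower half-plane as $(P^\sharp)^{-1}\Delta$, the first condition in (b) becomes a jump with matrix $\Delta^{-1}L^\dagger\Delta L$. The factor $L^{-1}$ in (d) is needed because $\beta_3$ does not decay when the limits are not parallel.

### 4.2. Reconstruction formula

**Theorem 1.** *Let $u$ be a solution of (1.1)–(1.2) whose initial value is of finite type. For each $(x,t)$, the problem (a)–(d) formed from the initial scattering data has exactly one solution, and*

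$$
u_j(x,t)=\lim_{k\to i\infty}\left(-2ik\,\frac{P_{j+1,1}}{P_{11}}\right),\qquad j=1,2.
$$

*In particular, two potentials of finite type with the same $u_+$ and the same scattering data coincide.*

**Proof.** The matrix (2.7) satisfies (a) and (d) by (3.1) and Propositions 2 and 6. It satisfies (b) by Section 2.4, since the right side of (2.9) has no jump. It satisfies (c) by (3.2) and (3.4). The reconstruction formula is (3.6).

Let $\tilde P$ be another solution, and put $R=\tilde PP^{-1}$. Then $\det R=1$, and a nonzero polynomial multiple of $R$ has polynomial growth in $D$.

By (c), $R$ is holomorphic in $D$. By (b), it has no jump across $\Gamma$ outside a finite set. The growth bound makes the exceptional points at worst poles. By (c) and Proposition 5, $R$ is bounded along $\Gamma$ near each of them. So $R$ is holomorphic in $\mathbb C^+$.

On the real line $R$ is unitary. It therefore extends to the lower half-plane as $(R^\sharp)^{-1}=\operatorname{adj}R^\sharp$, with a growth bound of the same kind. The extension is rational, with poles at most on $\mathbb R\cup\{\infty\}$. Being bounded on $\mathbb R$, it is constant, and (d) gives $R=I$. $\square$

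### 4.3. Orthogonal boundary values

Proposition 7 leaves out the case $e_+^\dagger e_-=\kappa=0$. We show that uniqueness can fail there. The following dressing lemma, in the style of [15,16], is used again in Section 5.

Let $\mathcal K\subset\mathbb C^+$ be finite. Let $\Psi$ be any fundamental matrix of (2.1) that is holomorphic near $\mathcal K$. Let $N(k)$ be meromorphic near $\mathcal K$ with $\det N=1$. Choose a monic polynomial $d$, with zeros in $\mathcal K$, such that $dN^{-1}$ is holomorphic there. At each $k_0\in\mathcal K$, take a Smith factorization

$$
dN^{-1}=F'\operatorname{diag}\left((k-k_0)^{m_1},(k-k_0)^{m_2},(k-k_0)^{m_3}\right)F^{-1},
$$

with $F,F'$ holomorphic and invertible. For each $m_j>0$, take an upper Jordan block of size $m_j$ with eigenvalue $k_0$. Attach to it the first $m_j$ Taylor coefficients at $k_0$ of the $j$-th column of $\Psi F$.

Let $Z$ be the direct sum of all these blocks. Let $Y(x,t)$ have the attached coefficients as its columns, and denote its rows by $Y_1,Y_2,Y_3$. Put

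$$
W=\int_0^\infty e^{-iyZ^\dagger}Y^\dagger Ye^{iyZ}dy,\qquad\text{so that}\qquad WZ-Z^\dagger W=iY^\dagger Y. \tag{4.1}
$$

**Lemma 2.** *(i) There is a unique rational matrix $R(x,t,k)$ such that $R^\sharp R=I$, $\det R=1$, $R(\infty)=I$, $R$ has no poles in $\overline{\mathbb C^+}\setminus\mathcal K$, and $R\Psi N$ is holomorphic at $\mathcal K$. The matrix $W$ is positive definite. Multiplication by $R$ takes solutions of (2.1) to solutions of the Lax pair for*

$$
\tilde u_j=u_j-2Y_{j+1}W^{-1}Y_1^\dagger,\qquad j=1,2. \tag{4.2}
$$

*(ii) Suppose that all $x$-derivatives of $u$ are bounded. Suppose also that $\Psi N\Psi^{-1}\to I$ exponentially as $x\to+\infty$, uniformly on small circles around $\mathcal K$ and locally uniformly in $t$. Then $R-I$ for real $k$, and $\tilde u-u$ with all its $x$-derivatives, tend to zero in the same way. The same holds at $-\infty$.*

**Proof.** (i) The kernel of $W$ is a $Z$-invariant subspace of $\ker Y$. No eigenvector of $Z$ lies in $\ker Y$, because $\Psi F$ is invertible. Hence $W>0$. Put

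$$
Q=I-iYW^{-1}(k-Z^\dagger)^{-1}Y^\dagger .
$$

By (4.1), $iY^\dagger Y=(k-Z^\dagger)W-W(k-Z)$. This gives, in turn,

$$
QY(k-Z)^{-1}=YW^{-1}(k-Z^\dagger)^{-1}W,\qquad QQ^\sharp=I,\qquad \det Q=\frac{\det(k-Z)}{\det(k-Z^\dagger)}=\left(\frac d{d^\sharp}\right)^3 .
$$

The right side of the first identity is holomorphic in $\mathbb C^+$. Reading the last column of each Jordan block, we see that the $j$-th column of $Q\Psi F$ is $O((k-k_0)^{m_j})$. Thus $R=(d^\sharp/d)Q$ has the required properties. The quotient of two such matrices has no poles in the closed upper half-plane, and by reflection none in the lower. So it equals $I$.

Put $\tilde X=(R_x+RX)R^{-1}$. Near $\mathcal K$ it equals $(R\Psi N)_x(R\Psi N)^{-1}$, and $\tilde X^\sharp=-\tilde X$. It is therefore a polynomial. Expansion at infinity gives $\tilde X=X+[\sigma,YW^{-1}Y^\dagger]$, which is (4.2). Likewise, $\tilde T=(R_t+RT)R^{-1}$ is a polynomial.

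To identify $\tilde T$, recall the standard recursion for the hierarchy [15]. There is a unique formal series $\mathcal Q=\sigma+\sum_{j\ge1}\mathcal Q_jk^{-j}$ with $\mathcal Q_x=[X,\mathcal Q]$ and $\mathcal Q^2=I$. Its first coefficients are

$$
\mathcal Q_1=iU,\qquad \mathcal Q_2=\tfrac12\sigma(U^2-U_x),\qquad \mathcal Q_3=\tfrac i4\left([U_x,U]-U_{xx}+2U^3\right).
$$

Hence $T$ is the polynomial part of $-i\Omega\mathcal Q$. By uniqueness, the series for $\tilde u$ is $R\mathcal QR^{-1}$. Since $\tilde T=-i\Omega R\mathcal QR^{-1}+O(1/k)$, the matrix $\tilde T$ is the Lax matrix of $\tilde u$.

(ii) Put $J=\Psi N\Psi^{-1}$. Replace $R$ by $RJ$ inside the small circles, and by $R(J^\sharp)^{-1}$ inside their mirror images. The result has no poles, tends to $I$ at infinity, and has exponentially small jumps on fixed circles.

The small-norm theorem [18, Section 7.5] says that such a matrix differs from $I$, away from the circles, by at most a constant times the size of the jump. This bounds $R-I$ on $\mathbb R$ and on a large circle. It also bounds $\tilde U-U$, which is a contour integral of $[\sigma,R-I]$ over that circle. Derivatives follow inductively from $R_x=(\tilde U-U)R+[X,R-I]$. $\square$

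A *relation* at $k_0\in D$ is a triple $(c_1,c_2,c_3)$ of meromorphic germs, independent of $x$, for which $c_1\varphi_{-,1}+c_2\varphi_{+,2}+c_3\rho$ is holomorphic at $k_0$. Adjoint relations are defined in the same way from $\eta_{+,1}$, $\eta_{-,2}$ and $e^{-i\theta}\varphi_{-,1}\times\varphi_{+,2}$. The norming constants of [5,6] and of (3.2) are read off from these relations, which make sense for every potential.

**Theorem 2.** *(i) If $e_+^\dagger e_-\neq0$, exponentially convergent potentials with limits $u_\pm$ are uniquely determined by their scattering data. If $e_+^\dagger e_-=0$, the same holds among those with $\kappa\ne0$.*

*(ii) Let $e_+^\dagger e_-=0$. There are distinct exponentially convergent potentials $u_f$ with limits $u_\pm$, indexed by all principal parts $f$ at a point of $D$, with the following property. They have the same $S$, $s$ and $b$, the same $\beta_2$ on $\Gamma$, and the same relations and adjoint relations at every point of $D$. Their eigenfunctions also satisfy the same linear relations on $\Gamma$.*

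**Proof.** Part (i) follows from Proposition 7 and Theorem 1.

For (ii), note that $a_->0$ by our convention. Let $\chi$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Put

$$
u(x)=\chi(x)u_++\chi(-x)u_- .
$$

Then $\varphi_{+,2}=e^{ikx}g$ for $x\ge0$, and $\eta_{-,2}=e^{-ikx}(0,(e_-^\perp)^\dagger)$ for $x\le0$. Evaluating at $x=0$ gives $b\equiv0$.

Fix $k_0\in D$ with $s(k_0)\ne0$, and let $f$ be a principal part at $k_0$. Apply Lemma 2 at $t=0$, with $\Psi(0,k)=I$ and

$$
N_f=I+f(k)\,\varphi_{+,2}(0,k)\,\eta_{-,2}(0,k).
$$

Here $\det N_f=1+fb=1$. Call the results $R_f$ and $u_f$.

We have $\Psi N_f\Psi^{-1}=I+f\varphi_{+,2}\eta_{-,2}$. For $x\ge2$ the row $\eta_{-,2}$ annihilates $g$. By (2.5), near $k_0$,

$$
\varphi_{+,2}\eta_{-,2}=O\left(e^{-(\operatorname{Im}k-\operatorname{Im}\lambda_+)x}\right).
$$

The same argument for $x\le-2$ gives $O(e^{-(\operatorname{Im}k-\operatorname{Im}\lambda_-)|x|})$. So Lemma 2(ii) applies at both ends. The potential $u_f$ is exponentially convergent, and its Jost matrices are $R_f\varphi_\pm$. In particular, $S$ is unchanged.

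By continuation and $\det R_f=1$, all column eigenfunctions, including $\rho$, are multiplied by $R_f$. All row eigenfunctions are multiplied on the right by $R_f^{-1}$. This preserves $s$, $b$, $\beta_2$ and every relation away from $k_0$, including those on $\Gamma$.

It remains to check $k_0$. Since $b\equiv0$, both factors of $\rho$ annihilate $\varphi_{+,2}$. Hence $\rho=c(k)\varphi_{+,2}$, with the same function $c$ for every $f$. Since $s(k_0)\ne0$, (2.6) shows that $\varphi_{-,1}$ and $\varphi_{+,2}$ are independent at $k_0$ for every $f$. So $(c_1,c_2,c_3)$ is a relation exactly when $c_1$ and $c_2+cc_3$ are holomorphic. This condition does not involve $f$. Adjoint relations are treated identically.

Finally, $u_f=u_{f'}$ implies $R_f=R_{f'}$. Then $N_f^{-1}N_{f'}=N_{f'-f}$ is holomorphic at $k_0$, so $f=f'$. $\square$

## 5. Pure soliton solutions

A potential is *reflectionless* if $s_{21}=s_{31}=b_{23}=0$ on $\mathbb R\setminus\{0\}$ and $\eta_{+,3}\varphi_{-,1}=0$ on both banks of $\Gamma$. In that case also $b_{21}=0$, so $|b|=1$ on $\mathbb R$, and (3.5) gives $|e_+^\dagger e_-|=1$. By Proposition 7, every exponentially convergent reflectionless potential is of finite type.

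*Admissible data* consist of a finite set $\mathcal K\subset\mathbb C^+$ and a nonzero datum at each $k_0\in\mathcal K$:

- If $k_0\in D$, the datum is an arbitrary triple $(A,B,C)$ of principal parts.
- If $k_0\in(0,ia)$, it is a row principal part $\gamma$ with $\gamma g=0$, such that $\gamma G_1$ is holomorphic at one of the two points $z_0,\hat z_0$ over $k_0$.
- If $k_0=ia$, it is $\gamma=c\,(1,-e_+^\dagger)/(k-ia)$ with $c\in\mathbb C$.

We attach integers $n(\zeta)$ to the points $\zeta$ of the $z$-plane over $\mathcal K$. For $z_0\in\Xi$, put $n(z_0)=p$ and $n(\hat z_0)=q-p$, with $p,q$ given by (3.3). For $|z_0|=a$, let $n(z_0)$ be the pole order of $\gamma G_1$ in the variable $z$, and put $q=\operatorname{ord}\gamma$.

For a nonzero principal part $\gamma$ with $\gamma g=0$, admissibility is equivalent to

$$
\sum_{\zeta\text{ over }k_0}n(\zeta)=q, \tag{5.1}
$$

where the sum runs over distinct points. Indeed, for $k_0\ne ia$ the vectors $G_1(z_0),G_1(\hat z_0)$ span the range of $\Pi$, so $q=\max\{n(z_0),n(\hat z_0)\}$. For $k_0=ia$, that range is spanned by $G_1=(1,e_+^T)^T$ and $\partial_zG_1$, while $k-ia=(z-ia)^2/(2z)$. So $n(ia)=2q-1$ if the leading coefficient of $\gamma$ annihilates $G_1(ia)$, and $n(ia)=2q$ otherwise.

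**Theorem 3.** *Fix $u_+\ne0$. The scattering transform is a bijection from the reflectionless potentials of finite type onto the admissible data. Each such potential is the initial value of the global, smooth, exponentially convergent solution*

$$
u_j(x,t)=\frac1{\det W}\det\begin{pmatrix}u_{+,j}e^{2i\alpha_1a^2t}&2Y_{j+1}\\ Y_1^\dagger&W\end{pmatrix},\qquad \det W>0. \tag{5.2}
$$

*Here $Y$ and $W$ are formed as in (4.1). At points of $D$ one uses $\Psi=\Phi$ and the matrix $N$ of (3.2). At points of $\Gamma$ one uses $\Psi=\Phi G^{-1}$ and $N=I+g\gamma$. Moreover,*

$$
s_{11}=\tau(z):=\prod_\zeta\left(\frac{z-\zeta}{z-\zeta^*}\right)^{n(\zeta)},\qquad b_{22}=\tau(z)\tau(\hat z),\qquad u_-=e^{2i\sum n(\zeta)\arg\zeta}\,u_+. \tag{5.3}
$$

*In particular, unequal amplitudes or non-parallel polarizations force nonzero reflection.*

**Proof.** Injectivity follows from Theorem 1.

*Step 1: the data of a reflectionless potential are admissible.* If $a_-<a$, then $\varphi_{-,1}$ has no jump on $(ia_-,ia)$. The condition $\eta_{+,3}(\hat z)\varphi_{-,1}=0$ then says that $s(z)=0$ on an arc, contrary to (3.1). So $a_-=a$.

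By (2.9) and (a), $PG^{-1}$ is meromorphic across $\Gamma$. The matrix $K=\Pi GP^{-1}$ is thus meromorphic and bounded along $\Gamma$, hence holomorphic there. By Proposition 5, each $\gamma$ can be taken as a principal part, and $P_1=(K+gw)^{-1}(G_1-g\gamma G_1)$ has pole order $n(z_0)$. Since $\varphi_{-,1}=s_{11}P_1$ is continuous and nonzero, $|s_{11}|$ is comparable to $|z-z_0|^{n(z_0)}$ near $z_0$.

On the banks, (2.6) and the limit $x\to-\infty$ give the first identity below. The relation $P(\hat z)=P(z)\Lambda$ and Cramer's rule give the second:

$$
\varphi_{-,1}(z)\times\varphi_{-,1}(\hat z)=\frac{iz\mu}{a}e^{i\theta}\eta_{-,2},\qquad P_1(z)\times P_1(\hat z)=\frac{iz\mu}{a}e^{i\theta}\frac{\eta_{-,2}}b .
$$

Hence $s_{11}(z)s_{11}(\hat z)=b(k)$. Comparing orders of vanishing gives (5.1).

*Step 2: construction and the limit at $+\infty$.* Given admissible data, apply Lemma 2 to the background $u_+e^{2i\alpha_1a^2t}$. The matrix $\Phi G^{-1}$ is entire, being the fundamental matrix equal to $I$ at the origin. We obtain $R$ and a global smooth solution $u$ of (1.1). Formula (5.2) is (4.2) written as a Schur complement. Put $P=R\Phi$.

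Conjugation by $\Phi$ attaches the factors $e^{2i\lambda x}$, $e^{i(k-\lambda)x}$ and $e^{i(k+\lambda)x}$ to $E_{31}$, $E_{23}$ and $E_{21}$. Near $\Gamma$, (2.5) shows that the conjugate of $g\gamma$ is $O((1+x)e^{-(\operatorname{Im}k-|\operatorname{Im}\lambda|)x})$. By (2.3), all of these decay exponentially as $x\to+\infty$. So $u$ has the required limit there, and $\varphi_+=P$ on the real line.

*Step 3: renormalization at $-\infty$.* Put

$$
\tau_2=\tau(z)\tau(\hat z),\qquad \mathcal D=\operatorname{diag}\left(\tau(z),1/\tau_2,\tau(\hat z)\right),\qquad R_0=\Phi\mathcal D\Phi^{-1}.
$$

Since $(z-\zeta)(\hat z-\zeta)=-2\zeta(k-k(\zeta))$, the function $\tau_2$ is rational in $k$. By the definition of $n$ and (5.1), it has a zero of order $q$ at each $k_0\in\mathcal K$.

The matrix $R_0$ is rational in $z$ and invariant under $z\mapsto\hat z$, so it is rational in $k$. It satisfies $R_0^\sharp R_0=I$ and $\det R_0=1$. It has no poles in $\overline{\mathbb C^+}\setminus\mathcal K$: if $ia\notin\mathcal K$, a pole there would be simple in $z$, which is impossible for a function of $k$.

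The constant matrix $R_0(\infty)$ multiplies the columns of $G(\infty)$ by $1$, $1/\tau(0)$ and $\tau(0)$. Thus $R_0(\infty)\Phi=\Phi_-$, where $\Phi_-$ is formed from $u_-=\tau(0)u_+$. Setting $R_-=RR_0R_0(\infty)^{-1}$, we have

$$
P\mathcal D=R_-\Phi_- .
$$

We show that $R_-$ is a dressing of this new background to which Lemma 2(ii) applies at $-\infty$. By the choice of $\tau$, the column $\tau P_1$ is holomorphic in $z$ and nonzero at the points of $\overline\Xi$ over $\mathcal K$. The second row of $(P\mathcal D)^{-1}$ is holomorphic in $k$ and nonzero at $\mathcal K$.

At $k_0\in D$, apply Lemma 1 to $P\mathcal D$ with $(i,j,l)=(1,3,2)$. It gives $N_-=I-A'E_{32}-B'E_{13}-C'E_{12}$, independent of $x,t$, with $R_-\Phi_-N_-$ holomorphic. The three exponential factors are the reciprocals of those in Step 2, so they decay at $-\infty$.

At $k_0\in\Gamma$, put $F=P\mathcal DG^{-1}$, which is meromorphic in $k$. The vectors

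$$
G_1(z)+G_1(\hat z),\qquad \frac{G_1(z)-G_1(\hat z)}{z-\hat z}=\begin{pmatrix}0\\ ie_+/a\end{pmatrix}
$$

form a holomorphic basis of the range of $\Pi$. Since $FG_1=\tau P_1$ is holomorphic at every point over $k_0$, the matrix $F\Pi$ is holomorphic. The row $g^\dagger F^{-1}$ is holomorphic and nonzero, so there is a holomorphic column solution $v$ with $g^\dagger F^{-1}v=1$.

Write $F^{-1}v=g+\gamma'$, where $\gamma'=\Pi\gamma'$ is independent of $x,t$, and put $N_-=I+\gamma'g^\dagger$. Then $FN_-=F\Pi+vg^\dagger$ is holomorphic. By (2.5), conjugating $\gamma'g^\dagger$ by the entire matrix $\Phi_-G^{-1}$ gives exponential decay at $-\infty$.

Lemma 2 now shows that $u$ converges exponentially to the background $u_-e^{2i\alpha_1a^2t}$, and that $\varphi_-=P\mathcal D$ on the real line.

*Step 4: identification of the data.* We have $S=\mathcal D$, which proves (5.3) and $L=I$. The potential is of finite type by Proposition 7. By continuation, its matrix (2.7) is $R\Phi$ throughout $D$. On the banks, $\varphi_{-,1}$ is a multiple of the first column of $R\Phi$, and $\eta_{+,3}$ is the third row of $\Phi^\sharp R^{-1}$. Hence $\beta_2=0$ there. The uniqueness in Lemma 1 and Proposition 5 shows that the discrete data are the prescribed ones. $\square$

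### 5.1. Diversity of soliton solutions

Take $\mathcal K\subset D$, with exactly one of $A,B,C$ nonzero at each point and all poles simple. This is the setting of the $N$-soliton theorem of [6]. Theorem 3 shows that these solutions are regular and satisfy the boundary conditions. It also realizes each of the $\min(p,q)+1$ families in Proposition 4, for all $p,q$.

Here is an explicit solution with simple zeros that lies outside that setting. Fix $z_0\in\Xi$, $k_0=k(z_0)$ and $c_2c_3\ne0$. Put

$$
y=\begin{pmatrix}y_1\\y'\end{pmatrix}=\Phi(x,t,k_0)\begin{pmatrix}1\\c_2\\c_3\end{pmatrix},\qquad Q=I-\frac{k_0-k_0^*}{k-k_0^*}\frac{yy^\dagger}{\|y\|^2},\qquad \delta(z)=\frac{z-z_0}{z-z_0^*}.
$$

Let $R_1=\Phi\operatorname{diag}(\delta(z),1,\delta(\hat z))^{-1}\Phi^{-1}$ and $R=R_1(\infty)^{-1}QR_1$. As in Step 3, $R$ is rational, with $R^\sharp R=I$, $\det R=1$ and $R(\infty)=I$. Its only pole in the upper half-plane is $k_0$.

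The last two columns of $P=R\Phi$ are holomorphic at $k_0$. Since $Q(k_0)y=0$,

$$
\operatorname*{Res}_{k=k_0}P_1=-\frac{c_2P_2(k_0)+c_3\delta(\hat z_0)P_3(k_0)}{(d\delta/dk)(k_0)} .
$$

By the uniqueness in Lemma 2, $R$ is the dressing for data with $B=0$ and nonzero simple poles $A$ and $C$. The solution is

$$
u=\left[I+\left(\frac{z_0}{z_0^*}-1\right)e_+e_+^\dagger\right]\left[u_+e^{2i\alpha_1a^2t}-4\operatorname{Im}k_0\,\frac{y'y_1^*}{\|y\|^2}\right]. \tag{5.4}
$$

By (3.3), both $s_{11}$ and $b_{22}$ have a simple zero at $k_0$. The vectors $P_2(k_0)$ and $P_3(k_0)$ are independent, being columns of $PN$. So $\varphi_{-,1}(k_0)$, a nonzero multiple of the residue, is not proportional to $\varphi_{+,2}(k_0)$. Proposition 9(iii) of [6] asserts this proportionality at every common simple zero, so it fails for (5.4).

The waveform (5.4) itself is known. It is the resonant fusion or decay of breathers, found by dressing for the Manakov system [19] and for the coupled Hirota equation [20]. Simple solitons with an eigenvalue on the cut also appear in [19]. Theorem 3 identifies the scattering data of these solutions and proves that (5.2) omits no reflectionless potential of finite type. For instance, an eigenvalue inside the cut may have any order, whereas an eigenvalue at the branch point must be simple.

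## 6. Conclusions

We have constructed the IST for (1.1) with completely asymmetric NZBCs, which answers the question raised in [6]. For exponentially convergent data with non-orthogonal polarizations, no spectral assumption is needed. For orthogonal polarizations the transform still applies when $\kappa\ne0$, but no transform based only on the scattering matrix and norming constants can cover all potentials. In the reflectionless case, three principal parts at each eigenvalue off the cut replace the three eigenvalue types. Together with the data on the cut, they give a complete classification.

Two questions remain. One is to characterize the scattering data with nonzero reflection. The other is to decide exactly which potentials with $e_+^\dagger e_-=\kappa=0$ are determined by their data.
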